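# Superfluid Oscillations of Light: Proof of a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A packet of light that oscillates through a defect in a self-defocusing medium is expected to be undamped below a critical speed and damped above it. We prove both statements for the trapped, time-dependent problem, in the limit of a packet much wider than the healing length. Superfluid motion occurs for every localized defect, of any shape, sign and strength, and lasts for a number of periods that diverges in this limit. We also obtain its frequency shift at finite amplitude, to all orders in the defect strength. For a repulsive point defect the threshold is sharp: just above it, a finite fraction of the oscillation energy is lost and never fully recovered over a half period.

---

Since the work of Landau [1], a superfluid has been recognized by the existence of a speed below which it passes an obstacle without friction. Paraxial light in a self-defocusing medium obeys the same equation as a dilute Bose condensate, so it can be put to the same test. Leboeuf and Moulieras [2] proposed to let a light packet oscillate through a defect in a harmonically graded array of waveguides. In simulations covering fifty periods they found an undamped and a damped phase, separated by a sharp border. They conjectured that the undamped phase exists for an arbitrary scattering potential. Superfluid flow of light has since been observed in bulk media [3].

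The analytical support for this picture comes mostly from the steady flow of a uniform fluid. Hakim [4] found the speed above which no subsonic steady flow passes a point defect, and Huynh, Albert and Larré [5] treated narrow and wide obstacles for general nonlinearities. Mariş [6] and, very recently, Arcoya, López-Martínez and Martínez-Teruel [7] proved existence and nonexistence theorems for steady flows past general repulsive defects. Ref. [7] also reviews rigorous work on weak and point defects, including that of Antonelli and Caliaro. For the trapped packet, Albert *et al.* [8] gave a numerical phase diagram and a perturbative theory for weak defects.

Steady flows do not decide the oscillating problem. The speed and intensity at the defect change by amounts of order one in each period, and the trap sends back whatever is radiated. Nor does the absence of a steady flow imply friction, since an unsteady state could remain bound to the defect. We know of no earlier proof of either phase for the oscillating packet.

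This Letter (i) proves superfluid oscillation for every localized defect, (ii) determines its frequency nonperturbatively, and (iii) proves its breakdown at exactly the same threshold for the repulsive point defect of Ref. [2].

As in Ref. [2], we neglect the discreteness of the array. We call the propagation distance $t$, and use units in which the chemical potential, the peak intensity and the peak speed of sound equal one. The field obeys

$$
i\psi_t=-\tfrac12\psi_{xx}+\left(\tfrac12\epsilon^2x^2+V+|\psi|^2\right)\psi .\tag{1}
$$

Here $\epsilon\ll1$ is the trap frequency. The defect $V\neq0$ is any finite signed measure of compact support, independent of $\epsilon$. The case of Ref. [2] is $V=\lambda\delta(x)$.

Write $n=|\psi|^2$, $\theta=\arg\psi$ and $j=n\theta_x$. Equation (1) is globally well posed in $\Sigma=\{\psi\in H^1:\ x\psi\in L^2\}$. It conserves the power $N=\int n$ and the energy $H=\frac12\int(|\psi_x|^2+\epsilon^2x^2n+n^2)+\int n\,dV$. Moreover,

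$$
n_t+j_x=0,\qquad j_t+S_x=-\epsilon^2xn,\qquad S=|\psi_x|^2+\tfrac12n^2-\tfrac14n_{xx},\tag{2}
$$

where the second law holds away from the defect. By continuous dependence, we may assume in the proofs that the input lies in the domain of the linear operator in (1). The flow preserves this domain. Constants $C,c_0,\kappa>0$ are independent of $\epsilon$, of time and of the input.

Let $\phi>0$ be the ground state without the defect, $-\frac12\phi''+\frac12\epsilon^2x^2\phi+\phi^3=\phi$. The expansion of Gallo and Pelinovsky [9, Theorem 1] gives

$$
\phi^2=1-\tfrac12\epsilon^2x^2+O(\epsilon^2),\tag{3}
$$

uniformly for $\epsilon x$ in compact subsets of $(-\sqrt2,\sqrt2)$. The equation for $\phi$ then gives $\phi''=O(\epsilon^2)$, so (3) can be differentiated once with the same error.

Without the defect, the displaced ground state oscillates rigidly [10]. This solution is $\Psi_0=\sqrt p\,e^{i(vx+\alpha(t))}$, where

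$$
X=\frac{v_0}{\epsilon}\cos\epsilon t,\qquad v=\dot X,\qquad p=\phi^2(x-X).
$$

The peak speed is $v_0>0$. The intensity at the defect is $\nu(t)=1-\frac12v_0^2\cos^2\epsilon t$, up to $O(\epsilon^2)$.

We follow the barycenter $\xi=N^{-1}\int xn$ through its complex amplitude $\zeta=\epsilon\xi-i\dot\xi$. The fluidity factor is

$$
\Phi(t)=|\zeta(t)|/|\zeta(0)| .
$$

For any position $X$ and velocity $v$, put $\psi=\sqrt p\,e^{ivx}z$. The excitation energy relative to the rigid packet is

$$
\begin{aligned}
G_{X,v}&=\tfrac12\int\left[|\psi_x-iv\psi|^2+\epsilon^2(x-X)^2n+n^2-2n+\phi^4\right]\\
&=\tfrac12\int\left[p|z_x|^2+(n-p)^2\right].
\end{aligned}\tag{4}
$$

If $G_{X,v}=o(1/\epsilon)$, then $N$ is of order $1/\epsilon$: the first form bounds it above and the second below. Expanding the squares gives

$$
\begin{gathered}
G_{X,v}=G_{\xi,\dot\xi}+\tfrac N2\,|\zeta-\epsilon X+iv|^2,\\
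G_{\xi,\dot\xi}+\int n\,dV+\tfrac N2|\zeta|^2=\text{const}.
\end{gathered}\tag{5}
$$

The quality of the input is measured by its excess energy

$$
D=\mathcal G[\psi(0)]-\inf\mathcal G,\qquad \mathcal G=G_{X(0),0}+\int n\,dV .
$$

Thus $D=0$ for the ground state of the displaced trap with the defect in place.

We next describe the field near the defect. A steady flow with asymptotic intensity $\nu$ and speed $v$, where $v^2<\nu$, has amplitude $\sqrt\nu f$ and velocity $v/f^2$. Here $f\in1+H^1$ is a positive solution of

$$
\begin{gathered}
\mathcal T(f):=-\tfrac12f''+Vf+U(f)=0,\\
U(f)=\nu(f^3-f)+\tfrac12v^2(f^{-3}-f).
\end{gathered}\tag{6}
$$

It is a critical point of

$$
\Omega=\nu\int f^2dV+\frac\nu2\int\left[f'^2+(f^2-1)^2\left(\nu-\frac{v^2}{f^2}\right)\right]dx .\tag{7}
$$

We call the flow *stable* if $\mathcal L=-\frac12\partial_x^2+V+U'(f)$ is positive definite. We call $v_0$ *subcritical* if a stable flow exists at $(\nu(t),v(t))$ for every $t$.

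Let $V_\pm$ be the positive and negative parts of $V$. Define $v_c$ as the supremum of the speeds $v<1$ at which a steady flow with $\nu=1$ passes $V_+$. In particular, $v_c=1$ for an attractive defect.

For $V=\lambda\delta$ with $\lambda>0$, the intensity $m=\nu f^2$ satisfies $m'^2=4(\nu-m)^2(m-v^2)$ on each side, and $m'$ jumps by $4\lambda m(0)$. A steady flow therefore exists exactly when [4]

$$
\lambda\le K(\nu,v):=\max_{v^2\le m\le\nu}\frac{(\nu-m)\sqrt{m-v^2}}{m}.\tag{8}
$$

Since $8v^2K(1,v)^2=1-20v^2-8v^4+(1+8v^2)^{3/2}$, the curve $\lambda=K(1,v_c)$ is the border used in Ref. [2].

The following preliminary lemma uses the classical convexity argument for nonlinear eigenvalue problems [11].

**Lemma.** *A stable flow is unique and persists under small changes of $(\nu,v)$. It depends smoothly on these parameters, and $f-1$, $f'$ and their parameter derivatives decay exponentially, locally uniformly in $(\nu,v)$. Moreover, $v_c>0$, and every $v_0<v_c$ is subcritical.*

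*Proof.* The function $U$ is strictly convex, with $U(1)=0$ and $U'(1)=2(\nu-v^2)>0$. If $f_1,f_2$ are stable flows, convexity gives $\mathcal L_1(f_2-f_1)\le0$. Testing with $(f_2-f_1)_+$ gives $f_2\le f_1$, and equality follows by symmetry. Persistence and smoothness follow from the implicit function theorem. The decay follows from the ordinary differential equation outside the support of $V$, for which $f=1$ is a hyperbolic equilibrium.

Suppose that a positive $f_-\in1+H^1$ satisfies $\mathcal T(f_-)\le0$ and $\mathcal T(f_-)\not\equiv0$. On $\{f\ge f_-\}$ the functional (7) is coercive and weakly lower semicontinuous, because $\nu-v^2/f^2$ is bounded below by a positive constant outside a fixed interval. A minimizer satisfies $\mathcal T(f)\ge0$. The strong maximum principle gives $h=f-f_->0$, so the constraint is inactive and $\mathcal T(f)=0$. By convexity,

$$
\mathcal Lh=-\mathcal T(f_-)+U(f_-)-U(f)-U'(f)(f_--f)>0 .
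$$

The essential spectrum of $\mathcal L$ starts at $U'(1)>0$. If the bottom of its spectrum were nonpositive, pairing this inequality with the positive lowest eigenfunction would give a contradiction. Hence $f$ is stable.

At $v=0$ and $\nu=1$, minimizing (7) for $V_+$ over $f\ge0$ gives a positive solution with $\mathcal Lf=2f^3>0$. It is stable by the same argument and persists at small speeds, so $v_c>0$.

Now let $v_0<v_c$. If $V_+=0$, take $f_-=1$. Otherwise let $f_-$ be a steady flow past $V_+$ with $\nu=1$ and speed $v'\in(v_0,1)$. Then $f_-\le1$, since $f_-$ is convex wherever it exceeds one, and $f_-\not\equiv1$. Along the oscillation, $\nu=1-a$ and $v^2=v_0^2-2a$ with $a\ge0$. Therefore

$$
\mathcal T(f_-)=-V_-f_--a\,(f_-^3+f_-^{-3}-2f_-)-\tfrac12(v'^2-v_0^2)(f_-^{-3}-f_-)\le0,
$$

and the last term is not identically zero. ∎

We can now establish the superfluid phase.

**Theorem 1.** *Let $v_0$ be subcritical, for instance $v_0<v_c$. There are $C,c_0>0$ such that, for $t\ge0$ and as long as*

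$$
\sigma(t):=(\epsilon+D)\,e^{C\epsilon t}\le c_0 ,
$$

*the field has no zero in $|x|\le c_0/\epsilon$, and*

$$
|\Phi(t)-1|\le C\epsilon,\qquad \int\left(n-p\,f_{\nu(t),v(t)}^2\right)^2dx\le C\sigma(t).
$$

For $D=O(\epsilon)$ this covers a number of periods of order $\ln(1/\epsilon)$. The packet keeps its shape, apart from a local imprint of the defect, and no phase slip occurs there.

*Proof.* We use a modulated energy, as in hydrodynamic limits [12], together with the factorization of Ref. [13]. Logarithmic time scales arise in the same way for slow solitons [14]. The main new point is a functional adapted at once to the rest frame of the defect and to that of the packet.

*Step 1: reference field.* Fix a small $\ell>0$. Let $0\le\chi\le1$ be a smooth function of $\epsilon x$, equal to one for $|x|\le\ell/\epsilon$ and supported in $I=\{|x|\le2\ell/\epsilon\}$. From now on $f$ denotes the truncated profile $1+\chi(2x)(f_{\nu(t),v(t)}-1)$. The truncation is exponentially small in $1/\epsilon$. Set

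$$
\Psi=\Psi_0fe^{i\beta},\qquad \beta=v\int_{-\infty}^x(f^{-2}-1).
$$

This field has intensity $\rho=pf^2$ and velocity $u=v/f^2$. Its residuals in the continuity and phase equations are, respectively,

$$
R_1=p\,(f^2)_t+vp_x(1-f^2),\qquad R_2=\beta_t+R_0,
$$

where

$$
R_0=(p-\nu)(f^2-1)-\frac{p_xf_x}{2pf}+\frac{\mathcal T(f)}f .
$$

Let $Z=\int_{-\infty}^xR_1$. Equation (3) and the Lemma give

$$
\begin{gathered}
|R_0|+|R_1|+|R_{1,x}|\le C\epsilon e^{-\kappa|x|},\\
|Z|+|R_2|\le C\epsilon,\qquad |Z_t|+|R_{2,t}|\le C\epsilon^2 .
\end{gathered}\tag{9}
$$

Both $Z$ and $R_2$ are independent of $x$ on each half-line where $|x|\ge\ell/\epsilon$.

Write $\psi=\Psi w$, $r=|w|$, $\eta=n-\rho$ and $s=\theta_x-u$. Where $\psi\neq0$, Eq. (1) becomes

$$
\begin{gathered}
\eta_t+(u\eta+ns)_x=-R_1,\\
s_t+\left(us+\tfrac12s^2+\eta-Q+R_2\right)_x=0,\qquad Q=\frac{(\rho r_x)_x}{2\rho r}.
\end{gathered}\tag{10}
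$$

*Step 2: a coercive energy.* Split the velocity as $u=b+c$, with $c=\chi u$ and $b=(1-\chi)v$. Define

$$
\begin{gathered}
\mathcal N=\int\left(\rho|w_x|^2+\eta^2\right),\qquad \mathcal E=\tfrac12\mathcal N+\int c\,\eta s,\\
\Lambda=\mathcal E+\int\chi\,(Zs+R_2\eta).
\end{gathered}
$$

Assume that $\mathcal N$ is below a small constant. On $I$, $\rho$ lies between two positive constants. Hence $h=r-1$ satisfies $\|h\|_{L^\infty(I)}\le C\|h\|_{H^1(I)}\le C\sqrt{\mathcal N}$, and $\psi$ has no zero in $I$. Up to an error $O(\sqrt{\mathcal N})(h^2+s^2)$, the integrand of $\mathcal E$ on $I$ is

$$
\tfrac12\rho\,(s+2ch)^2+\tfrac12\rho h_x^2+2\rho(\rho-c^2)h^2 .
$$

Since $c^2\le u^2$ and $p=\nu+O(\ell)$, the last two terms are at least

$$
\nu\left[\tfrac12f^2h_x^2+2(\nu f^4-v^2f^{-2})h^2\right]-C\ell\,(h^2+h_x^2),
$$

with this $C$ independent of $\ell$.

For the untruncated flow, the integral of the bracket over the line equals $\langle fh,\mathcal L\,fh\rangle$, by (6). It is therefore at least $\kappa\|h\|_{H^1}^2$, uniformly in $t$. Far from the defect the bracket is pointwise coercive. A partition of unity $\chi_1^2+\chi_2^2=1$, varying on the scale $\ell/\epsilon$, transfers the bound to $I$ with an error $C(\epsilon/\ell)^2\|h\|_{L^2(I)}^2$. Outside $I$ we have $c=0$.

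Choosing first $\ell$ and then $\epsilon$ small gives $C^{-1}\mathcal N\le\mathcal E\le C\mathcal N$. By (9), $|\Lambda-\mathcal E|\le C\sqrt{\epsilon\mathcal N}$. Thus, for a suitable constant $C_1$,

$$
C^{-1}(\mathcal N+\epsilon)\le\Lambda+C_1\epsilon\le C(\mathcal N+\epsilon).\tag{11}
$$

*Step 3: evolution of $\Lambda$.* Use $\rho|w_x|^2=\rho r_x^2+ns^2$ and $r^2=1+\eta/\rho$ to regard $\Lambda$ as a functional of $(\rho,\eta,s)$. Its variational derivatives are

$$
\Lambda_\eta=\tfrac12s^2+\eta-Q+cs+\chi R_2,\qquad \Lambda_s=ns+c\eta+\chi Z .
$$

With $g=R_1-v(\chi p)_x$, the equations of motion read

$$
\begin{aligned}
\eta_t&=-(\Lambda_s)_x-(b\eta)_x+\chi_xZ,\\
s_t&=-(\Lambda_\eta)_x-(bs)_x+\chi_xR_2,\\
\rho_t&=-(b\rho)_x+g .
\end{aligned}
$$

The terms $(\Lambda_s)_x$ and $(\Lambda_\eta)_x$ cancel in $\dot\Lambda$. The terms containing $b$ transport $\rho,\eta,s$ as densities and $r$ as a scalar. The term $g$ changes $r$ at the rate $-g(r-r^{-1})/2\rho$. Collecting the contributions,

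$$
\begin{aligned}
\dot\Lambda={}&\int\left[-b_x\left(\rho|w_x|^2+\tfrac12\eta^2\right)+(c_t+bc_x-cb_x)\,\eta s\right]\\
&+\int\left[\tfrac12g\,(r_x^2+s^2)-\rho r_x\left(\frac{g\,(r-r^{-1})}{2\rho}\right)_x\right]\\
&+\int\left[(\chi Z_t+b\chi_xZ)\,s+(\chi R_{2,t}+b\chi_xR_2)\,\eta\right]\\
&+\int\chi_x\left(Z\Lambda_\eta+R_2\Lambda_s\right).
\end{aligned}\tag{12}
$$

In the last line, the term containing $Q$ is to be integrated by parts once.

This identity remains valid when $\psi$ vanishes outside $I$. Indeed, with $\Theta=\arg\Psi$, integration by parts gives

$$
\Lambda=H-\int(a_1j+a_2n+a_3\theta_x)+(\text{a function of }t),
$$

where $a_1=b$, $a_2=(1-\chi)R_2-\Theta_t-bu$ and $a_3=\chi(pv-Z)$. Here $a_1$ vanishes near the defect, $a_2$ and $a_{3,x}$ are Lipschitz, and $a_3$ is supported in $I$. The laws (2) and the phase equation on $I$ therefore express $\dot\Lambda$ as a functional of $\psi$. Like the right side of (12), it is continuous on the fields in $\Sigma$ that have no zero in $I$. The calculation above shows that the two functionals agree when $w$ is smooth, nowhere zero and constant near infinity. Such fields are dense, because a smooth plane curve can be moved off the origin by an arbitrarily small translation.

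All integrands in (12) are supported in $I$. The coefficients $b_x$, $c_t$, $bc_x$, $g$ and $g_x$ are $O(\epsilon)$, and $\rho_x$ is bounded. The first two lines are thus at most $C\epsilon\mathcal N$. In the last two lines the coefficients are $O(\epsilon^2)$ on an interval of length $O(1/\epsilon)$. They contribute at most $C(\epsilon^{3/2}\sqrt{\mathcal N}+\epsilon^2\mathcal N+\epsilon^2)$. Hence

$$
|\dot\Lambda|\le C\epsilon\,(\mathcal N+\epsilon).\tag{13}
$$

*Step 4: conclusion.* At $t=0$ we have $v=0$, and integration by parts gives

$$
\tfrac12\mathcal N+\int R_0\eta=\mathcal G[\psi]-\mathcal G[\Psi]\le D .
$$

So $\mathcal N(0)\le4D+C\epsilon^2$. Equations (11) and (13) and Gronwall's inequality give $\mathcal N(t)\le C\sigma(t)$. By continuity, the smallness assumed in Step 2 persists while $\sigma\le c_0$. This proves the statements about the field.

Since $f-1$, $f_x$ and $\beta_x$ are localized, Eq. (4) now gives $G_{X,v}\le C$. Also $|\int n\,dV|\le C$. The first identity in (5) gives $0\le G_{\xi,\dot\xi}\le C$ and $\zeta(0)=v_0+O(\sqrt\epsilon)$. The second gives $|\zeta(t)|^2-|\zeta(0)|^2=O(1/N)=O(\epsilon)$. ∎

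The defect does change the frequency. Let $\Omega(\nu,v)$ be the value of (7) on the stable flow, and let

$$
\bar\Omega(v_0)=\frac1{2\pi}\int_0^{2\pi}\Omega\left(1-\tfrac12v_0^2\cos^2\tau,\,-v_0\sin\tau\right)d\tau .
$$

**Theorem 2.** *At the times $t_k=2\pi k/\epsilon$, $k\ge1$, in the range of Theorem 1,*

$$
\frac{\zeta(t_k)}{\zeta(0)}=1+2\pi ik\Delta+O\!\left(k\epsilon\sqrt{\sigma(t_k)}\right),\qquad \Delta=\frac{\bar\Omega'(v_0)}{Nv_0}.\tag{14}
$$

Thus the relative frequency shift is $\Delta=O(\epsilon)$, and there is no damping at this order. The defect adds $-\Omega$ to the Lagrangian of the barycenter, as in the effective description of mobile impurities [15].

*Proof.* Let $F=N(\ddot\xi+\epsilon^2\xi)$ be the force exerted by the defect. Put $\eta_0=n-p$, $s_0=\theta_x-v$, $r_0=\sqrt{n/p}$ and $P=\int\chi\eta_0s_0$. These variables obey (10) with $(\rho,u,R_1,R_2)$ replaced by $(p,v,0,V)$. For smooth $V$ we have $F=-\int nV_x$, and integration by parts yields

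$$
\begin{aligned}
F={}&\dot P+\int p_x\,dV+\frac12\int\chi p_x\left(s_0^2-\frac{r_{0,x}^2}{r_0^2}\right)\\
&-\int\chi_x\left[v\eta_0s_0+\eta_0s_0^2+\tfrac12ps_0^2+\tfrac12\eta_0^2+p\,r_{0,x}^2\left(1+\tfrac12r_0^{-2}\right)\right]\\
&-\int p\,r_{0,x}\,(r_0-r_0^{-1})\left(\frac{(\chi p)_x}{2p}\right)_x .
\end{aligned}
$$

This extends to our setting as in Step 3. The quantity $N\dot\xi-P$ is a linear functional of $(j,n,\theta_x)$ of the type considered there, and $V$ enters its derivative only through $\int p_x\,dV$.

The last two lines are $O(\epsilon\sigma)$, because $f=1$ on the support of $\chi_x$. In the first line, Theorem 1 and its proof allow us to replace $(\eta_0,s_0,r_0)$ by $(\nu(f^2-1),\,v(f^{-2}-1),\,f)$. The error is $O(\sqrt\sigma)$ in $P$ and $O(\epsilon\sqrt\sigma)$ in the other terms. Also, $p_x=\epsilon^2X+O(\epsilon^2(1+|x|))$.

Since the steady flow is a critical point of (7),

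$$
\Omega_v=-\nu v\int\frac{(f^2-1)^2}{f^2},
$$

which is the steady value of $P$. Integrating (6) against $f$ and against $1/f$ gives, respectively, the two equalities

$$
\begin{aligned}
\Omega_\nu&=\int\left[\nu(1-f^2)-v^2(f^{-2}-1)\right]\\
&=\int dV+\frac12\int\left[v^2(f^{-2}-1)^2-\frac{f'^2}{f^2}\right].
\end{aligned}
$$

Therefore

$$
F=\frac d{dt}\left[\Omega_v+O(\sqrt\sigma)\right]+\epsilon^2X\,\Omega_\nu+O(\epsilon\sqrt\sigma).
$$

Insert this in $\dot\zeta=i\epsilon\zeta-iF/N$ and set $\tau=\epsilon t$. The function $\Omega_v$ is odd in $\tau$ and $\Omega_\nu$ is even. Up to $O(k\epsilon\sqrt\sigma)$,

$$
\zeta(t_k)-\zeta(0)=-\frac iN\int_0^{2\pi k}\left(\Omega_v\sin\tau+v_0\Omega_\nu\cos^2\tau\right)d\tau=\frac{2\pi ik}N\,\bar\Omega'(v_0).
$$

Dividing by $\zeta(0)=v_0+O(\sqrt\epsilon)$ proves (14). ∎

As an example, take $V=\lambda\delta$ and let $v_0\to0$, so that $2N\Delta\to(\Omega_{vv}-\Omega_\nu)(1,0)$. Then $f'=1-f^2$ for $x>0$, and $f_0=f(0)$ solves $1-f_0^2=\lambda f_0$. One finds $\Omega_\nu=2(1-f_0)$ and $\Omega_{vv}=-2(1-f_0)^2/f_0$. Hence

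$$
\Delta\to-\frac{\lambda+\sqrt{\lambda^2+4}-2}{2N}.
$$

For small $\lambda$ this is $-\lambda/2N$, the perturbative result of Ref. [8]. For a strong barrier the shift per unit strength is twice as large.

We turn to the breakdown of superfluidity. Here the input need not be adapted to the defect.

**Theorem 3.** *Let $V=\lambda\delta$ with $\lambda>0$, and let $v_c<v_0<\sqrt2$. There is $c_0>0$ such that, if $\epsilon<c_0$ and $D<c_0/\epsilon$, then for every $t_0$*

$$
\frac\epsilon\pi\int_{t_0}^{t_0+\pi/\epsilon}\Phi(t)^2\,dt\le1-c_0 .
$$

The condition $v_0<\sqrt2$ says that the displacement is smaller than the radius of the packet.

*Proof.* Suppose not. Then there is a sequence with $\epsilon\to0$ and $\epsilon D\to0$ along which the mean of $\Phi^2$ is at least $1-o(1)$. Use the variables $y=\epsilon x$ and $\tau=\epsilon(t-t_0)\in(0,\pi)$, and put $Y_\epsilon=\epsilon\xi$.

*Step 1: the packet moves rigidly.* Comparison with the translate of $\phi$ gives $\mathcal G[\psi(0)]\le D+C$. By (5), $|\zeta(0)|\to v_0$ and $\Phi^2\le1+o(1)$ at all times. It follows that $\Phi^2\to1$ and $\epsilon G_{\xi,\dot\xi}\to0$ in $L^1(d\tau)$.

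Along a subsequence, $Y_\epsilon\to Y$ uniformly, $Y_\epsilon'\to Y'$ weakly, and $Y_\epsilon'^2\to v_0^2-Y^2$ in $L^1$. Fix $\ell<\sqrt2-v_0$, and now write $p=1-\frac12(y-Y)^2$. By (3) and (4), $n\to p$ and $\psi_x-iY_\epsilon'\psi\to0$ in $L^2$ of $\{|y|<\ell\}\times(0,\pi)$. For $0<y<\ell$, the momentum law (2) becomes in the limit

$$
\partial_\tau(pY')+\partial_y\left[p\,(v_0^2-Y^2)+\tfrac12p^2\right]+yp=0 .
$$

Testing against a bump function of $y$ shows that $Y'$ is Lipschitz. Expanding the derivatives then gives

$$
p\,(Y''+Y)+(y-Y)(Y'^2+Y^2-v_0^2)=0 .
$$

The functions $p$ and $y-Y$ are linearly independent, so $Y=v_0\cos(\tau+\tau_0)$. In particular $Y_\epsilon'\to Y'$ strongly, and $j\to pY'$ and $|\psi_x|^2\to pY'^2$ in $L^1$.

*Step 2: mean fluxes near the defect.* At some $\tau_1\in(0,\pi)$, the values $\nu_1=p(0,\tau_1)$ and $v_1=|Y'(\tau_1)|$ satisfy

$$
0<v_1^2<\nu_1,\qquad \lambda>K(\nu_1,v_1).
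$$

If $v_0<1$, take $v_1$ close to $v_0$. If $v_0\ge1$, take it just below the sonic point, where $K$ vanishes.

The map $(\nu,v)\mapsto(J,\Pi)=(\nu v,\ \nu v^2+\frac12\nu^2)$ has Jacobian $\nu(v^2-\nu)\ne0$. We can therefore choose a nearby $(\nu,v)$, satisfying the same inequalities, with $J<\nu_1v_1$ and $\Pi>\nu_1v_1^2+\frac12\nu_1^2$.

Let a bar denote the time average with a smooth probability density $\omega(\tau)$ concentrated near $\tau_1$. By (2), for $y\neq0$,

$$
\partial_y\bar j=\int\omega'n\,d\tau,\qquad \partial_y\bar S=\int\omega'j\,d\tau-y\bar n .
$$

The right sides converge in $L^1(dy)$. Hence $\bar j$ and $\bar S$ converge *uniformly* on each side of the defect, to the averages of $pY'$ and $pY'^2+\frac12p^2$. Taking the support of $\omega$ and a number $\ell_1>0$ small, we obtain for small $\epsilon$

$$
|\bar j|\ge J,\qquad \bar S\le\Pi\qquad\text{for }0<|x|<\ell_1/\epsilon .
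$$

*Step 3: no mean intensity can carry these fluxes.* Let $m(x)=\bar n$. The Cauchy–Schwarz inequality gives

$$
\tfrac14m'^2+\bar j^{\,2}\le m\,\overline{|\psi_x|^2},\qquad m^2\le\overline{n^2}.
$$

In particular $m>0$, also at the origin. The definition of $S$ then yields

$$
\frac{m''}4\ge\frac{m'^2}{4m}+\frac{J^2}m+\frac{m^2}2-\Pi\qquad(0<|x|<\ell_1/\epsilon).\tag{15}
$$

The jump condition at the defect is linear in $n$, so it survives averaging: $m'(0^+)-m'(0^-)=4\lambda m(0)$. Reflecting $x$ if necessary, we may assume that $q=m'/m$ satisfies $q(0^+)\ge2\lambda$.

Introduce

$$
\gamma(m)=\frac{(m-\nu)^2(m-v^2)}{2m^2}.
$$

Then (15) reads $q'\ge4m\gamma'(m)$, so $q^2-8\gamma(m)$ is nondecreasing in $x$ as long as $q>0$.

The function $\gamma$ increases to zero on $(0,v^2]$. It lies between $0$ and $K^2/2$ on $[v^2,\nu]$, where $K=K(\nu,v)$, and it increases from zero on $[\nu,\infty)$. Thus $\gamma(m)-\gamma(m(0))\ge-K^2/2$ whenever $m\ge m(0)$. It follows that

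$$
q\ge2\sqrt{\lambda^2-K^2}>0\qquad\text{throughout }0<x<\ell_1/\epsilon .
$$

While $m\le m_*:=J^2/(\Pi+1)$, Eq. (15) also gives $m''\ge4$. So $m$ reaches $m_*$ within a distance $\sqrt{m_*/2}$, and grows exponentially from there up to $x=\ell_1/\epsilon$, at a rate independent of $\epsilon$. This contradicts $\int m\le N\le C/\epsilon$. ∎

The results apply equally to dipole oscillations of quasi-one-dimensional atomic condensates, where a critical velocity has been measured with a localized defect [16]. They complement the adiabatic theorem of Ref. [17] for a slowly varying trap. In our problem the state that is followed carries a current and is only metastable, and the frequencies of its low-lying excitations are of the same order as the driving rate.

Several limits should be kept in view:

- We have worked with the continuum equation, not with a lattice of fixed spacing.
- Theorem 1 covers logarithmically many periods and requires a small $D$. An input that ignores a strong defect has $D$ of order one; it is covered by Theorem 3 but not by Theorem 1.
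- Breakdown is proved only for the repulsive point defect, and nothing is claimed at $v_0=v_c$.
- A sample of disorder of any fixed length is an admissible $V$, but disorder spread over the whole packet is not.

In summary, a prepared light packet oscillates through any localized defect without damping at small enough speed, in the Thomas–Fermi limit. This proves the conjecture of Ref. [2] for such potentials. The speed may reach the steady-flow threshold for any repulsive defect, and the speed of sound for any attractive one. The leading effect of the defect is the frequency shift (14). For a repulsive point defect the two phases meet exactly on the curve $\lambda=K(1,v_c)$. Below it the fluidity factor tends to one, and above it its mean square over every half period stays bounded away from one.

---

[1] L. Landau, Phys. Rev. **60**, 356 (1941).

[2] P. Leboeuf and S. Moulieras, Phys. Rev. Lett. **105**, 163904 (2010).

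[3] C. Michel *et al.*, Nat. Commun. **9**, 2108 (2018); T. Aladjidi *et al.*, arXiv:2609.03948.

[4] V. Hakim, Phys. Rev. E **55**, 2835 (1997).

[5] J. Huynh, M. Albert and P.-É. Larré, arXiv:2110.02064.

[6] M. Mariş, Proc. Roy. Soc. Edinburgh A **133**, 409 (2003).

[7] D. Arcoya, S. López-Martínez and M. Martínez-Teruel, arXiv:2612.21901.

[8] M. Albert, T. Paul, N. Pavloff and P. Leboeuf, Phys. Rev. Lett. **100**, 250405 (2008).

[9] C. Gallo and D. Pelinovsky, Asymptot. Anal. **73**, 53 (2011), arXiv:0911.3913.

[10] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[11] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).

[12] F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).

[13] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[14] J. Holmer and M. Zworski, arXiv:math/0702465.

[15] M. Schecter, D. M. Gangardt and A. Kamenev, Ann. Phys. **327**, 639 (2012).

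[16] D. Dries, S. E. Pollack, J. M. Hitchcock and R. G. Hulet, arXiv:1004.1891.

[17] S. Bachmann and S. Schraven, arXiv:2611.02231.
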